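\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Null-Additive and Meager-Additive Sets in Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subset $X$ of a locally compact Polish group is null-additive if $XN$ has Haar measure zero whenever $N$ does. We show that in every such group the null-additive sets are exactly the sets of strict measure zero, also known as strong packing dimension zero. This answers a question of Zindulka. The proof rests on a random construction of a small set, any $k$ separated translates of which nearly cover a given compact set, where $k$ does not depend on the separation.

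The same construction extends Pawlikowski's characterization of strong measure zero to all locally compact Polish groups. It also shows that the sets additive for the $\sigma$-ideal generated by closed null sets are those of sharp measure zero.

For category, neither local compactness nor an invariant metric is needed. It is proven that a subset of an arbitrary Polish group is meager-additive if and only if it has sharp measure zero in a complete compatible metric. In particular, Shelah's theorem that null-additive sets are meager-additive holds in every locally compact Polish group.
\end{abstract}

\section{Introduction}

A subset of a group can be small because it has efficient covers, or because translating a negligible set by all of its elements leaves a negligible set. The first kind of smallness is metric and the second is algebraic. In the Cantor group $2^\N$ several notions of the first kind are known to agree with notions of the second. In this paper we show that this agreement does not depend on the group.

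Following Borel \cite{Borel}, a set $X$ in a metric space has \emph{strong measure zero} if, whatever positive reals $\epsilon_0,\epsilon_1,\dots$ are prescribed, there are sets $E_n$ with
\begin{equation}\label{SMZ}
X\subseteq\bigcup_{n\in\N}E_n\quad\text{and}\quad\diam E_n\leq\epsilon_n\text{ for all }n.
\end{equation}
Galvin, Mycielski and Solovay \cite{GMS} proved that $X\subseteq\mathbb{R}$ has strong measure zero if and only if $X+M\neq\mathbb{R}$ for every meager set $M$. Kysiak and Fremlin extended this to locally compact Polish groups, but under the continuum hypothesis it fails in $\mathbb{Z}^\N$ \cite{HWZ}. See \cite{HZ} for a survey. Pawlikowski \cite{Pawlikowski} found a second characterization for sets of reals, namely that $X+F$ is null for every closed null set $F$.

A set $X$ is \emph{additive} for an ideal if $XN$ belongs to the ideal whenever $N$ does. Shelah \cite{Shelah} gave combinatorial descriptions of the null-additive and meager-additive subsets of $2^\N$ and deduced that the former are among the latter. Zindulka \cite{Zin12,Zin19} turned these descriptions into metric properties, now called \emph{strict} and \emph{sharp} measure zero. Both strengthen \eqref{SMZ} by controlling how often each point is covered. He also showed that in $2^\N$ sharp measure zero characterizes additivity for the $\sigma$-ideal $\E$ generated by the closed null sets.

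Less is known in other groups. Meager-additivity is equivalent to sharp measure zero in locally compact Polish groups that admit a two-sided invariant metric \cite{Zin22}. For measure, Zindulka \cite{Zin26} recently proved that strict measure zero implies null-additivity in every locally compact Polish group. He observed that the groups satisfying the converse are closed under finite products, and asked whether every locally compact Polish group satisfies it. The first column of the following diagram answers this question.

\begin{theorem}\label{main}
The following implications hold for every subset $X$ of a locally compact Polish group.
\begin{center}\renewcommand{\arraystretch}{1.5}\upshape
\begin{tabular}{ccccc}
strict measure zero & $\Longrightarrow$ & sharp measure zero & $\Longrightarrow$ & strong measure zero\\
$\Updownarrow$ & & $\Updownarrow$ & & $\Updownarrow$\\
null-additive & $\Longrightarrow$ & $\E$-additive & $\Longrightarrow$ & $XF$ is null for all $F\in\E$
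\end{tabular}
\end{center}
\end{theorem}

The content of the theorem is in the three upward implications. We are not aware of earlier proofs of the second and third in this generality. For category we remove both hypotheses on the group from the theorem in \cite{Zin22}, so that the result also holds in groups where the Galvin--Mycielski--Solovay theorem can fail.

\begin{theorem}\label{maincat}
A subset of a Polish group is meager-additive if and only if it has sharp measure zero with respect to some, equivalently every, complete compatible metric.
\end{theorem}

Our approach has a parallel in the work of Rayman \cite[Sections 6 and 7]{Rayman}, who converts the odds supermartingales of Higuchi and Kihara \cite{HK} into effective coverings. He offers favorable odds only at a sparse sequence of lengths read off from the prescribed diameters. The number of strings of the $n^{\text{th}}$ length that can hold much capital is then bounded in terms of $n$ alone, however large that length is. Success in the limit superior gives a cover as in \eqref{SMZ}, and success in the limit inferior gives a cover of the kind required for strict measure zero. What makes this work is that the number of candidates is fixed before the scale is.

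In section 3 we obtain a bound with the same order of quantifiers for Haar measure. Shelah and Pawlikowski get such bounds in $2^\N$ from sets with independent translates, which they build using the product structure. We use a random set instead, and apply the Gleason--Yamabe theorem to keep the bound independent of the dimension of the group. Sections 4 and 5 derive Theorem \ref{main} from this bound, and section 6 proves Theorem \ref{maincat}. All results are theorems of ZFC.

\section{Preliminaries}

Throughout, $G$ is a Polish group with identity $1$ and $d$ is an arbitrary complete compatible metric on $G$. Diameters refer to $d$ unless stated otherwise. We do not assume that $d$ is invariant. If $G$ is locally compact or has a two-sided invariant metric, then its left-invariant metrics are complete, so the usual choice of metric in those groups is included. A discrete Polish group is countable and has no nonempty null or meager subsets, so both theorems are trivial for it. We therefore assume that $G$ is not discrete.

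A \emph{neighborhood} with no point specified is a neighborhood of $1$. When $G$ is locally compact, $\mu$ is a left Haar measure, and \emph{null} refers to $\mu$. Note that $\mu$ has no atoms. A \emph{scale} is a nonincreasing sequence $\epsilon=(\epsilon_n)_{n\in\N}$ of positive reals. Covers may include empty sets.

We take the covering forms of the two smallness properties as their definitions.

\begin{definition}[Zindulka \cite{Zin12,Zin19}]
A set $X$ has \emph{sharp measure zero} if for every scale $\epsilon$ there are sets $E_n$ with $\diam E_n\leq\epsilon_n$ and a partition of $\N$ into consecutive finite intervals $I_0,I_1,\dots$ such that each $x\in X$ satisfies
\[x\in\bigcup_{n\in I_j}E_n\quad\text{for all but finitely many }j.\]
It has \emph{strict measure zero} if this can always be done with $|I_j|=j+1$.
\end{definition}

\begin{remark}
The second name is from \cite{Zin26}. The property is called strong packing dimension zero in \cite{Rayman}, and it is equivalent to the vanishing of the packing measure of $X$ for every gauge $h$ \cite{Zin12}. To see the direction relevant to Zindulka's question, choose $\epsilon_j\to0$ with $(j+2)h(\epsilon_j)\leq2^{-j}$, and let $X_i$ consist of the points of $X$ that are covered in every block $I_j$ with $j\geq i$. For $j\geq i$, a packing of $X_i$ has at most $j+2$ balls with radius in $(\epsilon_{j+1},\epsilon_j]$. Hence each $X_i$ has packing premeasure zero.
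\end{remark}

\begin{definition}
A compact set $Y$ is \emph{$\epsilon$-small} if for every $m\in\N$ it has a finite cover $E_m,E_{m+1},\dots,E_{m'}$ with $\diam E_n\leq\epsilon_n$ for $m\leq n\leq m'$.
\end{definition}

We will use the following criteria, which are variants of those in \cite{Zin12,Zin19}.

\begin{lemma}\label{criteria}
Let $X\subseteq G$.
\begin{enumerate}
\item $X$ has sharp measure zero if and only if, for every scale $\epsilon$, it is covered by countably many $\epsilon$-small compact sets.
\item Suppose there is a function $b:\N\to\N$ with the following property. For every scale $\epsilon$ there are families $\mathcal{S}_n$ of at most $b(n)$ sets of diameter at most $\epsilon_n$ such that each $x\in X$ is in $\bigcup\mathcal{S}_n$ for all but finitely many $n$. Then $X$ has strict measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $X$ has sharp measure zero. We may assume that $\epsilon_n\to0$ and that the witnessing sets $E_n$ are closed. The sets $\bigcap_{j\geq i}\bigcup_{n\in I_j}E_n$ for $i\in\N$ cover $X$. They are closed and totally bounded, hence compact, and they are $\epsilon$-small. Conversely, given $\epsilon$-small sets $Y_0,Y_1,\dots$ covering $X$, form the block $I_j$ by listing finite covers of $Y_0,\dots,Y_j$ one after another.

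For the second part let $|I_j|=j+1$ and fix $j_0<j_1<\cdots$ with $j_n\geq b(n)$. Given $\epsilon$, apply the hypothesis to the scale whose $n^{\text{th}}$ term is $\epsilon_{\max I_{j_{n+1}}}$. Then list $\mathcal{S}_n$ on each block $I_j$ with $j_n\leq j<j_{n+1}$, and use the empty set at all remaining indices.
\end{proof}

\begin{definition}
For a neighborhood $U$, points $x_1,\dots,x_k$ are \emph{$U$-separated} if $x_i^{-1}x_j\notin U$ whenever $i\neq j$.
\end{definition}

Separation is preserved by left translation. It is related to the metric by the following consequence of compactness.

\begin{observation}\label{uniform}
Let $K\subseteq G$ be compact.
\begin{enumerate}
\item For every neighborhood $U$ there is an $r>0$ such that each subset of $K$ of diameter at most $r$ lies in a left translate of $U$.
\item For every $r>0$ there is a symmetric neighborhood $U$ with $\diam(K\cap xU)\leq r$ for all $x\in K$. If $Y\subseteq K$ does not contain $k$ points that are $U$-separated, then a maximal $U$-separated subset gives a cover of $Y$ by fewer than $k$ sets of diameter at most $r$.
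\end{enumerate}
\end{observation}

We also need two standard theorems.

\begin{theorem}[Gleason and Yamabe, see \cite{Tao}]\label{GY}
For every neighborhood $U$ in a locally compact group $G$, there are an open subgroup $G_0$ of $G$ and a compact normal subgroup $H$ of $G_0$ such that $H\subseteq U$ and $G_0/H$ is a Lie group.
\end{theorem}

\begin{theorem}[McDiarmid \cite{McDiarmid}]\label{McD}
Let $Z$ be a real measurable function of $m$ independent random variables. If changing any one variable changes $Z$ by at most $a$, then for every $t>0$,
\[\Pr(Z\geq\mathbb{E}Z+t)\leq\exp\left(-\frac{2t^2}{ma^2}\right).\]
\end{theorem}

\section{Separated Translates of a Small Set}

In this section and the next two, $G$ is locally compact. We begin by finding neighborhoods that can be thickened slightly without much gain in measure. The constant $c$ below may depend on $U$, but it is essential that the factor $2$ does not.

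\begin{lemma}\label{regular}
For every neighborhood $U$ there is a $c>0$ such that there are compact symmetric neighborhoods $V$ and $W$, with $\mu(V)$ arbitrarily small, satisfying
\[W^2V\subseteq U,\qquad\mu(W^2V)\leq2\mu(V),\qquad\mu(W)\geq c\mu(V).\]
\end{lemma}
\begin{proof}
If $G$ is totally disconnected, its compact open subgroups form a neighborhood base by van Dantzig's theorem. We can then take $c=1$ and let $V=W$ be a small compact open subgroup.

Otherwise, shrink $U$ so that it is open and does not contain the identity component of $G$, and let $G_0$ and $H$ be given by Theorem \ref{GY}. An open subgroup contains the identity component, so $H$ is not open and $G_0/H$ has dimension $r\geq1$. Fix a left-invariant Riemannian metric on the identity component of $G_0/H$, and let $V_t\subseteq G_0$ be the preimage of the closed ball of radius $t$ about the identity. Each $V_t$ is a compact symmetric neighborhood and $V_sV_t\subseteq V_{s+t}$. Since $\bigcap_{t>0}V_t=H$, we have $V_t\subseteq U$ for small $t$.

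The image of $\mu$ restricted to $G_0$ is a left Haar measure on $G_0/H$, so $\mu(V_t)/t^r$ has a finite positive limit as $t\to0$. Choose $\theta>0$ with $(1+2\theta)^r<2$. Then $V=V_t$, $W=V_{\theta t}$ and $c=\theta^r/2$ work for all sufficiently small $t$.
\end{proof}

We now prove the counting bound. Reduction to Lie and profinite groups, and random subsets of finite groups, were used by Elekes and T\'oth \cite{ET} and Ab\'ert \cite{Abert} for a different problem about translates of compact null sets.

\begin{theorem}\label{translates}
Let $K,B\subseteq G$ be compact and $\delta>0$. There is a $k\geq1$ such that for every neighborhood $U$ there is a compact set $A$ with $\mu(A)<\delta$ and
\begin{equation}\label{nearcover}
\mu\Big(B\setminus\bigcup_{i=1}^kx_iA\Big)<\delta
\end{equation}
for all $U$-separated $x_1,\dots,x_k\in K$.
\end{theorem}
\begin{proof}
Assume $K$ and $B$ are nonempty. Fix a compact symmetric neighborhood $U_0$ and let $L=U_0K^{-1}B$. This is a compact set of positive measure containing $K^{-1}B$. By continuity of the modular function there is a $D\geq1$ such that
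\[D^{-1}\mu(E)\leq\mu(Eg)\leq D\mu(E)\]
for all Borel sets $E$ and all $g\in L$. Let $p=\delta/(5D)$ and choose $k$ so that
\begin{equation}\label{choosek}
\mu(B)\exp\left(-\frac{kp}{D\mu(L)}\right)<\frac{\delta}{2}.
\end{equation}

Now let $U$ be given. Choose a neighborhood $U_1\subseteq U_0$ with $U_1^4\subseteq U$, and apply Lemma \ref{regular} to $U_1$ to get $c$, $V$ and $W$. Write $v=\mu(V)$. We assume $v\leq p$, and we will need $v$ to be small in terms of $c$ and the constants above. Let $m=\lceil p/v\rceil$, so that $p\leq mv\leq2p$. Pick $s_1,\dots,s_m\in L$ independently according to normalized Haar measure on $L$, and put
\[S=\{s_1,\dots,s_m\},\qquad A=W^2VS.\]
Whatever points are picked, $A$ is compact and $\mu(A)\leq2Dmv\leq4Dp<\delta$.

Let $T\subseteq K$ be maximal such that the sets $tW$ for $t\in T$ are pairwise disjoint. Then $|T|\leq\mu(KU_0)/(cv)$, and $T$ meets $xW^2$ for every $x\in K$. Fix $V^2$-separated points $t_1,\dots,t_k\in T$ and consider the random variable
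\[Z=\mu\Big(B\setminus\bigcup_{i=1}^kt_iVS\Big).\]
A point $y\in B$ is in $t_iVs$ if and only if $s\in Vt_i^{-1}y$. The $k$ sets $Vt_i^{-1}y$ are contained in $L$, have measure at least $v/D$, and are pairwise disjoint by separation. By Fubini's theorem and \eqref{choosek},
\[\mathbb{E}Z\leq\mu(B)\left(1-\frac{kv}{D\mu(L)}\right)^m<\frac{\delta}{2}.\]
A single point $s\in L$ contributes the set $\bigcup_it_iVs$, which has measure at most $kDv$. Changing one of the random points therefore changes $Z$ by at most $kDv$, and Theorem \ref{McD} gives
\[\Pr(Z\geq\delta)\leq\exp\left(-\frac{\delta^2}{2mk^2D^2v^2}\right)\leq\exp\left(-\frac{\delta^2}{4pk^2D^2v}\right).\]
There are at most $(\mu(KU_0)/(cv))^k$ choices of $t_1,\dots,t_k$, which is polynomial in $1/v$. Hence for small enough $v$ there is an $S$ such that $Z<\delta$ for all of them. Fix such an $S$.

Finally, let $x_1,\dots,x_k\in K$ be $U$-separated and choose $t_i\in T\cap x_iW^2$. If $t_i^{-1}t_j\in V^2$, then $x_i^{-1}x_j\in W^2V^2W^2\subseteq U_1^4\subseteq U$, so $i=j$. Thus the $t_i$ are $V^2$-separated. Since $t_iVS\subseteq x_iA$, we have \eqref{nearcover}.
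\end{proof}

\section{Null-Additive Sets}

In this section we prove the first equivalence in Theorem \ref{main}. One direction is known, and we include a proof for completeness.

\begin{lemma}[Zindulka \cite{Zin26}]\label{strictnull}
If $X$ has strict measure zero then $X$ is null-additive.
\end{lemma}
\begin{proof}
Since $G$ is $\sigma$-compact, we may assume that $X$ lies in a compact set $K$. Let $N$ be null. Every open set $O$ is the union of the compact sets $\varphi^{-1}[i,i+1]$ for $i\in\N$, where $\varphi:O\to[0,\infty)$ is continuous and proper, and their measures sum to at most $2\mu(O)$. Apply this to a sequence of open supersets of $N$ with summable measures. After discarding finitely many of the resulting compact sets and grouping the rest into finite blocks, we get compact sets $C_j$ with $\mu(C_j)<2^{-j}$ such that every point of $N$ is in infinitely many $C_j$.

Choose open neighborhoods $U_j$ with $\mu(U_jC_j)<2^{-j}$. By Observation \ref{uniform} and strict measure zero, there are sets $S_j$ of size at most $j+1$ such that each $x\in X$ is in $S_jU_j$ for all large $j$. Every point of $XN$ is then in infinitely many of the sets $S_jU_jC_j$. These have measure at most $(j+1)2^{-j}$, so $XN$ is null.
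\end{proof}

For the converse we combine Theorem \ref{translates} with the Baire category argument that Shelah \cite{Shelah} used in $2^\N$.

\begin{theorem}\label{nulladd}
A set $X\subseteq G$ is null-additive if and only if it has strict measure zero.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{strictnull}, so suppose $X$ is null-additive. Let $K_0\subseteq K_1\subseteq\cdots$ be compact sets whose interiors cover $G$. Let $k_n$ be given by Theorem \ref{translates} for $K=B=K_n$ and $\delta=2^{-n}$. We will verify the second condition of Lemma \ref{criteria} with $b(n)=(n+1)k_n$.

Given a scale $\epsilon$, choose symmetric neighborhoods $U_n$ with $\diam(K_n\cap xU_n)\leq\epsilon_n$ for all $x\in K_n$. Take the set that Theorem \ref{translates} provides for $U_n$ and enlarge it to an open set $A_n$ with $\mu(A_n)<2^{-n}$. Then
\[N=\bigcap_{m\in\N}\bigcup_{n\geq m}A_n\]
is null, and hence so is $XN$. Let $C$ be a compact set of positive measure disjoint from $XN$. Replacing $C$ by the support of the restriction of $\mu$ to $C$, we may assume that $C$ has a base $C_0,C_1,\dots$ of relatively open sets of positive measure.

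For each $x\in X$ we have $C\cap xN=\emptyset$, so $C$ is the union over $m$ of the closed sets $C\setminus\bigcup_{n\geq m}xA_n$. By the Baire category theorem one of them contains some $C_i$. Thus there is an $i$ such that, for all large $n$, the point $x$ belongs to
\[Y_{i,n}=\{y\in K_n\mid yA_n\cap C_i=\emptyset\}.\]

Say that $i$ is \emph{active} at $n$ if $i\leq n$, $C\subseteq K_n$ and $\mu(C_i)\geq2^{-n}$. In that case $Y_{i,n}$ does not contain $k_n$ points that are $U_n$-separated, since the corresponding translates of $A_n$ would all miss $C_i$, contrary to \eqref{nearcover}. By Observation \ref{uniform}, $Y_{i,n}$ is covered by fewer than $k_n$ sets of diameter at most $\epsilon_n$. Let $\mathcal{S}_n$ consist of these sets for all $i$ active at $n$. Then $|\mathcal{S}_n|\leq b(n)$. Each $i$ is active at all large $n$, so each $x\in X$ is in $\bigcup\mathcal{S}_n$ for all large $n$.
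\end{proof}

\section{Translates of Closed Null Sets}

We now apply Theorem \ref{translates} repeatedly, each time inside the set obtained at the previous stage. This gives one compact null set that serves for both remaining equivalences. As before, each stage settles how many sets it will contribute to a cover before it settles their diameter.

\begin{lemma}\label{testset}
For every nonempty compact $K\subseteq G$ and every scale $\epsilon$ there is a nonempty compact null set $F$ with the following property. For every open set $O$ meeting $F$ and every $m\in\N$, there is a $\gamma>0$ such that if $D$ is open and $\mu(D)<\gamma$, then
\begin{equation}\label{target}
\{x\in K\mid x(F\cap O)\subseteq D\}
\end{equation}
has a cover $(E_i)_{i\geq m}$ with $\diam E_i\leq\epsilon_i$.
\end{lemma}
\begin{proof}
We first describe the construction. It produces compact sets $A_0\supseteq A_1\supseteq\cdots$, reals $e_n$ with $0<e_n\leq\mu(A_n)$, and consecutive nonempty intervals $J_0,J_1,\dots$ of $\N$. Start with a compact symmetric neighborhood $U_{-1}=A_0$ and $e_0=\mu(A_0)$. At stage $n$, put $\delta_n=2^{-n-1}e_n$ and do the following.
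\begin{enumerate}
\item Let $k_n$ be given by Theorem \ref{translates} with $U_{-1}$, $A_n$ and $\delta_n$ in place of $K$, $B$ and $\delta$.
\item Choose a compact symmetric neighborhood $U_n$ of diameter at most $2^{-n}$ such that $U_n^2\subseteq U_{n-1}$ and $\mu(A_n\setminus uA_n)<\delta_n/k_n$ for all $u\in U_n$. This is possible because translation is continuous in $L^1(\mu)$.
\item Partition $K$ into finitely many pieces $P$ with $P^{-1}P\subseteq U_n$. Let the length of $J_n$ be $k_n$ times the number of pieces.
\item Choose a symmetric neighborhood $U_n'$ with $\diam(K\cap xU_n')\leq\epsilon_{\max J_n}$ for all $x\in K$.
\item Let $A$ be the compact set that the application of Theorem \ref{translates} in step 1 provides for $U_n'$. By adding a small compact part of $A_n$, arrange that $\mu(A\cap A_n)>0$ while still $\mu(A)<\delta_n$. Put
\[A_{n+1}=A\cap A_n,\qquad e_{n+1}=\min\left\{\mu(A_{n+1}),\frac{e_n}{2k_n}\right\}.\]
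\end{enumerate}
Suppose $u_1,\dots,u_{k_n}\in U_n$ are $U_n'$-separated. A point that is in some $u_iA$ and in every $u_iA_n$ is in some $u_iA_{n+1}$. Hence by \eqref{nearcover} and step 2,
\begin{equation}\label{step}
\mu\Big(A_n\setminus\bigcup_{i=1}^{k_n}u_iA_{n+1}\Big)<2\delta_n=2^{-n}e_n.
\end{equation}

Call a Borel set $R$ \emph{light} if $\mu(A_n\cap R)/e_n\to0$, and let $F$ be the set of points that have no light neighborhood. Then $F$ is closed. The complement of each $A_n$ is open and light, so $F\subseteq\bigcap_nA_n$. As $\mu(A_{n+1})<\delta_n\to0$, the set $F$ is compact and null. Finite unions of light sets are light, so every compact set disjoint from $F$ is light. Since $A_0$ is not light, $F$ is nonempty.

Now let $O$ and $m$ be given. Choose a compact neighborhood $Q\subseteq O$ of a point of $F\cap O$. It is not light, so there is a $\theta>0$ such that $\mu(A_n\cap Q)>2\theta e_n$ for infinitely many $n$. Fix such an $n=n_0\geq m$, large enough that $2^{-n_0}\leq\theta/2$ and that the compact set $Q'=U_{n_0}^2Q$ is contained in $O$. Let
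\[\gamma=\theta e_{n_0},\qquad Q_{n_0}=Q,\qquad Q_{n+1}=U_nQ_n\quad(n\geq n_0).\]
By step 2 we have $U_nU_{n-1}\cdots U_{n_0}\subseteq U_{n_0}^2$, so $Q_n\subseteq Q'$ for all $n\geq n_0$.

Let $D$ be open with $\mu(D)<\gamma$, and for $n\geq n_0$ define
\[Y_n=\{x\in K\mid\mu(x(A_n\cap Q_n)\setminus D)\leq\theta e_n\}.\]
By the choice of $n_0$ and $\gamma$, the set $Y_{n_0}$ is empty. If $x$ is in the set \eqref{target}, then $Q'\setminus x^{-1}D$ is compact and disjoint from $F$. It is therefore light, which gives $x\in Y_n$ for all large $n$. So the set \eqref{target} is contained in $\bigcup_{n\geq n_0}(Y_{n+1}\setminus Y_n)$.

Fix $n\geq n_0$ and a piece $P$ from stage $n$. Suppose that $P\cap(Y_{n+1}\setminus Y_n)$ contains $U_n'$-separated points $x_1,\dots,x_{k_n}$. The points $u_i=x_1^{-1}x_i$ are $U_n'$-separated and lie in $U_n$. If $y\in A_n\cap Q_n$ is in $u_iA_{n+1}$, then $u_i^{-1}y\in A_{n+1}\cap Q_{n+1}$, and so $x_1y\in x_i(A_{n+1}\cap Q_{n+1})$. By \eqref{step},
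\begin{align*}
\mu(x_1(A_n\cap Q_n)\setminus D)&\leq2^{-n}e_n+\sum_{i=1}^{k_n}\mu(x_i(A_{n+1}\cap Q_{n+1})\setminus D)\\
&\leq2^{-n}e_n+k_n\theta e_{n+1}\\
&\leq\theta e_n.
\end{align*}
This contradicts $x_1\notin Y_n$. By Observation \ref{uniform}, it follows that $Y_{n+1}\setminus Y_n$ is covered by $|J_n|$ sets of diameter at most $\epsilon_{\max J_n}$. Index these by $J_n$. Since $\min J_{n_0}\geq n_0\geq m$, we obtain the required cover.
\end{proof}

\begin{theorem}\label{closednull}
Let $X\subseteq G$.
\begin{enumerate}
\item $X$ has strong measure zero if and only if $XF$ is null for every $F\in\E$.
\item $X$ has sharp measure zero if and only if it is $\E$-additive.
\end{enumerate}
\end{theorem}
\begin{proof}
All four properties are preserved by subsets and countable unions, using Lemma \ref{criteria} in the case of sharp measure zero. We may therefore assume that $X$ lies in a nonempty compact set $K$. Note also that $\E$ is generated by the compact null sets.

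For the forward directions let $F$ be compact and null, and choose open neighborhoods $U_n$ with $\mu(U_nF)<2^{-n}$. Let $\epsilon$ be a scale such that every subset of $K$ of diameter at most $\epsilon_n$ lies in a left translate of $U_n$. If $Y\subseteq K$ has a cover $(E_n)_{n\geq m}$ with $\diam E_n\leq\epsilon_n$, then $YF$ has outer measure at most $2^{1-m}$. If $X$ has strong measure zero, this applies to $Y=X$ for every $m$, so $XF$ is null. If $X$ has sharp measure zero, it is covered by countably many $\epsilon$-small compact sets $Y\subseteq K$. Each $YF$ is compact and null, so $XF\in\E$.

Conversely, suppose the product of $X$ with each member of $\E$ is null. Given a scale $\epsilon$, take $F$ from Lemma \ref{testset}, and take $\gamma$ for $O=G$ and $m=0$. There is an open $D\supseteq XF$ with $\mu(D)<\gamma$. Then $X$ is contained in the set \eqref{target}, so it has a cover as in \eqref{SMZ}.

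Lastly, suppose $X$ is $\E$-additive. Given a scale $\epsilon$, take $F$ from Lemma \ref{testset} for the scale $(\epsilon_n/2)_{n\in\N}$, and write $XF\subseteq\bigcup_jD_j$ with each $D_j$ closed and null. By the Baire category theorem in $F$, every $x\in X$ belongs to one of the compact sets
\[Y=\{y\in K\mid y(F\cap O)\subseteq D_j\},\]
where $j\in\N$ and $O$ ranges over the members of a countable base that meet $F$. Each $D_j$ has open supersets of arbitrarily small measure. Thus for every $m$, the set $Y$ has a cover $(E_i)_{i\geq m}$ with $\diam E_i\leq\epsilon_i/2$. Enlarging the $E_i$ to open sets of diameter at most $\epsilon_i$ and taking a finite subcover shows that $Y$ is $\epsilon$-small. By Lemma \ref{criteria}, $X$ has sharp measure zero.
\end{proof}

The top row of Theorem \ref{main} is immediate from the definitions, so Theorems \ref{nulladd} and \ref{closednull} complete its proof.

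\section{Meager-Additive Sets}

In this section $G$ is any nondiscrete Polish group. We start with the easier direction of Theorem \ref{maincat}, which adapts the compactness argument of Galvin, Mycielski and Solovay \cite{GMS}. Local compactness is not needed because only finitely many open sets are considered at each stage.

\begin{lemma}\label{sharpmeager}
If $X$ has sharp measure zero then $X$ is meager-additive.
\end{lemma}
\begin{proof}
By Lemma \ref{criteria} we may assume that $X$ lies in a nonempty compact set $K$. Let $P$ be closed and nowhere dense. It suffices to find a scale $\epsilon$ such that $YP$ is nowhere dense for every $\epsilon$-small compact $Y\subseteq K$.

Let $B_0,B_1,\dots$ be a base of nonempty open sets. We define $\epsilon$ together with finite families $\mathcal{O}_n$ of nonempty open sets, starting with $\mathcal{O}_0=\{B_0\}$. For $O\in\mathcal{O}_n$ and $x\in K$ there is a $g\in O$ with $x^{-1}g\notin P$. By continuity there are an open set $N\ni x$ and a nonempty open $O'\subseteq O$ with $O'\cap NP=\emptyset$. For each $O$, select finitely many such $N$ covering $K$. Let $\mathcal{O}_{n+1}$ consist of $B_{n+1}$ and the corresponding sets $O'$. Choose $\epsilon_n>0$ below the earlier terms and below a Lebesgue number of each of these finitely many covers of $K$.

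For every $O\in\mathcal{O}_n$ and $E\subseteq K$ with $\diam E\leq\epsilon_n$, some member of $\mathcal{O}_{n+1}$ is now contained in $O\setminus EP$. If $Y\subseteq K$ is $\epsilon$-small and $m\in\N$, apply this successively to a cover $E_m,\dots,E_{m'}\subseteq K$ of $Y$, starting from $B_m\in\mathcal{O}_m$. The result is a nonempty open subset of $B_m$ disjoint from $YP$.
\end{proof}

The converse uses a category version of Lemma \ref{testset}. As in Prikry's half of the Galvin--Mycielski--Solovay theorem, the test set is the complement of a dense sequence of small balls. The additional difficulty is that $X$ is not known in advance to lie in a $\sigma$-compact set.

Fix a bounded left-invariant compatible metric $\rho$ on $G$. It need not be complete, but the metric $\rho(x,y)+\rho(x^{-1},y^{-1})$ is complete in every Polish group \cite[Section 1.2]{BK}.

\begin{lemma}\label{cattest}
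For every compact $K\subseteq G$ and every scale $\epsilon$ there is a nonempty nowhere dense $G_\delta$ set $M$ with the following property. If $B$ is an open set meeting $M$ and $D$ is closed and nowhere dense, then the closed set
\[Y=\{x\in G\mid x(M\cap B)\subseteq D\}\]
is $\sigma$-compact, and $Y\cap K$ is $\epsilon$-small.
\end{lemma}
\begin{proof}
Since $G$ has no isolated points, it contains a Cantor set $Q$ with $1\in Q$. Let $\lambda$ be an atomless probability measure with support $Q$. By compactness, closed sets of small $\rho$-diameter have uniformly small $\lambda$-measure. Let $B_0,B_1,\dots$ list a base of nonempty open sets, each appearing infinitely often. We construct closed balls $H_l$ and consecutive nonempty intervals $J_l$ of $\N$. At stage $l$ do the following.
\begin{enumerate}
\item Let $O_l=B_l\setminus\bigcup_{i<l}H_i$ if this is nonempty, and otherwise let $O_l=G\setminus\bigcup_{i<l}H_i$. The latter set is nonempty by condition (a) below.
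\item Choose $a_l\in O_l$ and a compact relative neighborhood $Q_l$ of $1$ in $Q$ such that $a_lQ_l\subseteq O_l$, the $\rho$-diameter of $Q_l$ is at most $2^{-l}$, and $Q_l\subseteq Q_i$ for $i<l$.
\item Choose $n_l\geq1$ such that $n_l$ left translates of $O_l^{-1}$ cover $K$. Let $|J_l|=\max_{i\leq l}n_i$.
\item Let $H_l$ be the closed $\rho$-ball of radius $r_l$ about $a_l$, and $H_l^+$ the open $\rho$-ball of radius $2r_l$ about $a_l$, where $r_l>0$ is so small that
\begin{enumerate}[label=(\alph*)]
\item every closed set of $\rho$-diameter at most $4r_l$ has $\lambda$-measure less than $2^{-l-1}\lambda(Q_l)$,
\item both $H_l^+$ and $(H_l^+)^{-1}$ have $\rho$-diameter at most $2^{-l}$,
\item $K\cap g(H_l^+)^{-1}$ has $d$-diameter at most $\epsilon_{\max J_l}$ for every $g\in G$.
\end{enumerate}
\end{enumerate}
Condition (c) can be met because $\rho$ is left-invariant and is uniformly equivalent to $d$ on $K$. By (a) and left invariance, for every $t\in\N$,
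\begin{equation}\label{nocover}
\text{no left translate of $Q_t$ has a cover $(T_i)_{i\geq t}$ with each $T_i$ of $\rho$-diameter at most $4r_i$.}
\end{equation}

Let $M=G\setminus\bigcup_lH_l$. This is a $G_\delta$ set, and it is nonempty by \eqref{nocover}. Each $B_l$ either misses $M$ or contains the interior point $a_l$ of $H_l$, so $M$ is nowhere dense.

Let $B$, $D$ and $Y$ be as in the statement. Call $l$ \emph{suitable} if $B_l\subseteq B$ and $B_l$ meets $M$. There are infinitely many suitable $l$. For each of them, $O_l$ is contained in $B$ and misses $H_i$ for $i<l$. The definition of $Y$ then gives
\begin{equation}\label{inhole}
x\in Y,\quad g\notin D,\quad x^{-1}g\in O_l\quad\Longrightarrow\quad x^{-1}g\in\bigcup_{i\geq l}H_i.
\end{equation}

We first show that $Y\cap K$ is $\epsilon$-small. Given $m$, take a suitable $l\geq m$ and cover $K$ by the sets $g_sO_l^{-1}$ for $1\leq s\leq n_l$. Since $K$ is compact and $O_l$ is open, this remains a cover when the $g_s$ are moved slightly, so we may assume that no $g_s$ is in $D$. By \eqref{inhole}, the compact set $Y\cap K$ is covered by the relatively open sets $K\cap g_s(H_i^+)^{-1}$ with $1\leq s\leq n_l$ and $i\geq l$. For each $i$ there are at most $|J_i|$ of these, and by (c) they can be assigned indices in $J_i$. As $\min J_l\geq m$, a finite subcover is as required.

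To show that $Y$ is $\sigma$-compact, it is enough to show that it is locally compact. Fix $x\in Y$ and a suitable $l$, and let $R=xa_lQ_l$. Then $R$ is compact and $x^{-1}R\subseteq O_l$, so there are a closed neighborhood $N$ of $x$ and an open set $O\supseteq R$ with $N^{-1}O\subseteq O_l$. We will show that every sequence $(x_n)$ in $Y\cap N$ has a convergent subsequence.

The functions $g\mapsto\rho(x_n^{-1}g,a_i)$ are uniformly bounded and $1$-Lipschitz for $\rho$. Since $G$ is separable, we may pass to a subsequence such that
\[f_i(g)=\lim_{n\to\infty}\rho(x_n^{-1}g,a_i)\]
exists for all $i$ and $g$. Let $T_i=\{g\mid f_i(g)<2r_i\}$. We have $\rho(g,g')\leq f_i(g)+f_i(g')$, so $T_i$ has $\rho$-diameter at most $4r_i$. By \eqref{nocover} there is a point $h\in R$ that is not in the closure of $T_i$ for any $i\geq l$.

On the other hand, $\bigcup_{i\geq l}T_i$ meets every nonempty open $O'\subseteq O$. To see this, choose $g$ and $t>l$ with $gQ_t\subseteq O'\setminus D$. For each $n$, the set $x_n^{-1}gQ_t$ is covered by the $H_i$ with $i\geq l$ by \eqref{inhole}, but not by those with $i\geq t$ by \eqref{nocover}. So there are $q_n\in Q_t$ and $l\leq i_n<t$ with $x_n^{-1}gq_n\in H_{i_n}$. Along some subsequence, $i_n$ has a constant value $i$ and $q_n$ converges to a point $q\in Q_t$. Then $f_i(gq)\leq r_i$, so $gq\in T_i\cap O'$.

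It follows that for every $\eta>0$ there are an $i$ with $2^{-i}<\eta$ and a $g\in T_i$ with $\rho(g,h)<\eta$. For all large $n$ and $n'$, both $x_n^{-1}g$ and $x_{n'}^{-1}g$ lie in $H_i^+$. By (b) and left invariance,
\begin{align*}
\rho(h^{-1}x_n,h^{-1}x_{n'})&=\rho(g^{-1}x_n,g^{-1}x_{n'})<\eta,\\
\rho(x_n^{-1}h,x_{n'}^{-1}h)&\leq2\rho(g,h)+\rho(x_n^{-1}g,x_{n'}^{-1}g)<3\eta.
\end{align*}
Thus the sequence $(h^{-1}x_n)$ and the sequence of its inverses are both $\rho$-Cauchy. It therefore converges in $G$, and so does $(x_n)$. Hence the closed set $Y\cap N$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincat}]
One direction is Lemma \ref{sharpmeager}, so suppose $X$ is meager-additive. Given a compact set $K$ and a scale $\epsilon$, take $M$ from Lemma \ref{cattest} and write $XM\subseteq\bigcup_jD_j$ with each $D_j$ closed and nowhere dense. The Baire category theorem holds in the $G_\delta$ set $M$. Hence for each $x\in X$ there are a basic open set $B$ meeting $M$ and a $j$ with $x(M\cap B)\subseteq D_j$. So $X$ is covered by countably many sets $Y$ as in Lemma \ref{cattest}.

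Using this once with $K=\{1\}$ shows that $X$ is covered by countably many compact sets $K_t$. Using it again with $K=K_t$ shows that, for every scale $\epsilon$, each $X\cap K_t$ is covered by countably many $\epsilon$-small compact sets. By Lemma \ref{criteria}, $X$ has sharp measure zero. The complete metric $d$ was arbitrary, so the theorem follows.
\end{proof}

Combining Theorems \ref{main} and \ref{maincat} extends Shelah's theorem.

\begin{corollary}
In every locally compact Polish group, each null-additive set is meager-additive, and the meager-additive sets are exactly the $\E$-additive sets.
\end{corollary}

The characterizations also show that additivity depends only on the topology of the group.

\begin{corollary}
Let $\varphi:G\to G'$ be a continuous map between Polish groups, not necessarily a homomorphism. If $X\subseteq G$ is meager-additive then so is $\varphi(X)$. Moreover, $X$ is meager-additive if and only if $MX$ is meager for every meager set $M$. If the groups are locally compact, both statements hold with null in place of meager.
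\end{corollary}
\begin{proof}
An additive set $X$ has sharp measure zero, so it is covered by countably many compact sets $K$. The map $\varphi$ is uniformly continuous on each of them, and uniformly continuous maps preserve sharp and strict measure zero. Each $\varphi(X\cap K)$ is therefore additive, and hence so is their union. For the second statement apply the first to $\varphi(x)=x^{-1}$, noting that inversion preserves meager sets and null sets.
\end{proof}

\end{document}
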